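\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}

\begin{document}
\title[Equivalence Principle in Inhomogeneous Fields]{Equivalence Principle for Quantum Systems in Inhomogeneous Fields:\\ The Optimal Bound on the Mass Dependence of Free Fall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How closely can a quantum particle of mass $m_2$ reproduce the free fall of a particle of mass $m_1$? Anastopoulos and Hu showed that the two motions coincide in a homogeneous field if the velocity Wigner functions coincide. This condition cannot be met for general states, and the argument needs linear equations of motion. We remove both restrictions. An explicit preparation, independent of the state and of the field, transfers any state of the first particle to the second. The two motions then agree during a time $T$ up to an rms error $\ell\cosh\lambda T$, where $\ell=(\hbar T|m_1^{-1}-m_2^{-1}|/2)^{1/2}$ and $\lambda^2$ is a norm of the tidal tensor. In each field considered, no preparation achieves less than $\ell\,(1+\lambda^2T^2/2)^{-1/2}$. The bound controls arbitrary sequences of position measurements.

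We also show that a composite particle, in any state, is imitated by a structureless one up to an optimal error fixed by the range of its internal energies. Finally, we prove a fully relativistic bound, with the same square-root dependence on the masses, for Klein--Gordon particles in static, asymptotically flat spacetimes without horizons.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main issues}

The weak equivalence principle (EP) concerns pairs of bodies. Any motion that one body performs in a gravitational field is also performed by the other, if it is released in the right way, and the right way does not depend on the field. In quantum theory the mass still cancels from the equations of motion, but it remains in the commutator of position and velocity. We wish to know how much of the principle survives.

Anastopoulos and Hu \cite{AH} gave two answers for a homogeneous field. Their Version A compares a falling particle with a free one: the position distributions differ by a translation that does not involve the mass. Their Version B compares falling particles of different mass: they behave identically if their states, expressed in terms of velocity, are the same. They left open how such states are to be prepared, and how the statement extends to relativistic motion and strong fields.

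The problem of preparation is one of principle. The derivation of Version B uses equality of the normalized velocity Wigner functions $\bar W(x,v)$. Equality of the velocity wave functions is not enough, because in that representation $x=i(\hbar/m)\nabla_v$. However,
\begin{equation}
\mathrm{Tr}\,\rho^2=(2\pi\hbar/m)^3\int d^3x\,d^3v\;\bar W(x,v)^2 ,
\end{equation}
so two pure states of different mass never share $\bar W$ \cite{deG}. Moreover, by a theorem of Dias and Prata \cite{DP}, the Wigner function of a non-Gaussian pure state belongs to no state at all for any other value of $\hbar/m$. Version B is therefore silent about pure cat states. An EP that compares different masses in all states must be approximate, and its content lies in the size of the error.

\subsection{Past work}

Mass-dependent effects in quantum free fall were identified by Greenberger \cite{Green} and by Viola and Onofrio \cite{VO}. Seveso and Paris \cite{SP} measured them by the Fisher information on the mass. They found that a homogeneous field adds no such information, whereas gravity gradients do, and they concluded that their form of the EP fails in inhomogeneous fields.

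Zych and Brukner \cite{ZB} formulated the EP as an equality between the rest, inertial and gravitational mass operators of a composite particle. Later work treats relativistic extensions \cite{DFL} and the relation to soft graviton theorems \cite{Matsui}. These statements constrain the Hamiltonian. We assume that they hold and ask what follows for the motion.

The strongest estimates that we know for general fields compare quantum with classical dynamics. Golse and Paul \cite{GP} obtained such estimates from Gronwall's inequality for a transport cost. Cotler and Hern\'andez \cite{CH} proved that the Husimi function of an arbitrary state follows the classical flow up to a Wasserstein distance $e^{Ct}\hbar^{1/2}$. Applied to two particles in turn, such results give an error of order $\sqrt{\hbar/m_1}+\sqrt{\hbar/m_2}$. This does not become small when the masses are close, as they are for two isotopes or two levels of one atom.

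A square root of the \emph{difference} is known in kinematics. Haagerup and R{\o}rdam \cite{HR}, Gao \cite{Gao}, and Gerhold and Shalit \cite{GS} showed that canonical pairs with commutators $i\theta$ and $i\theta'$ can be represented at a norm distance of order $|\theta-\theta'|^{1/2}$. These works involve no time evolution. The idea of supplying the missing commutator by an auxiliary mode is used in Ref. \cite{GS}, and it goes back to the theory of linear amplifiers \cite{Caves}.

We borrow that idea, together with three others. Our measure of error is the worst-case rms error of Appleby \cite{App} (see also Ozawa \cite{Oza}), and our lower bound for it adapts his error relation for joint measurements. Differences of functions of operators are estimated by the elementary Fourier method of the theory of operator Lipschitz functions \cite{AP}. The states that exhibit the error are the grid states of Gottesman, Kitaev and Preskill \cite{GKP}.

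\subsection{Our results}

We compare the two quantum evolutions directly, without passing through classical mechanics. The resulting statement, which we call Version C, has the following properties.
\begin{enumerate}
\item It covers every state, with one preparation for all states and all fields.
\item It holds in smooth fields that vary in space and time, with no expansion in the tidal forces or in $\hbar$.
\item Its error vanishes as the masses approach each other. The error is optimal, including the numerical constant, up to a factor $1+O(\lambda^2T^2)$.
\end{enumerate}
As a consequence, Version B itself extends to inhomogeneous fields with an explicit error. We also treat composite particles and relativistic particles in curved spacetime. To our knowledge, these dynamical bounds are new.

Sec. 2 derives Version C for an elementary particle and proves its optimality. Sec. 3 adds internal degrees of freedom, and Sec. 4 gives the relativistic theory. Sec. 5 collects the conclusions and the limitations. The Appendix proves the operator estimates used in Sec. 4.

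\section{A free-falling particle}

\subsection{Evolution equations}

Let $\epsilon=\hbar/m$ and $v=p/m=-i\epsilon\nabla$. The Schr\"odinger equation on $L^2(\mathbb R^3)$ in a gravitational potential $\Phi$ is
\begin{equation}
i\epsilon\,\partial_t\psi=\left[\tfrac12v^2+\Phi(x,t)\right]\psi .
\end{equation}
Subscripts $1$ and $2$ will label two particles of different mass. For an experiment of duration $T$ we define
\begin{equation}
\delta=|\epsilon_2-\epsilon_1|,\qquad \ell=\sqrt{\delta T/2}.
\end{equation}

Let $\mathcal A$ be the class of functions $f(x)=\int e^{ik\cdot x}\nu(dk)$, where $\nu$ is a complex measure such that $\int(1+|k|)^n|\nu|(dk)<\infty$ for every $n$. We consider real potentials
\begin{equation}
\Phi(x,t)=g(t)\cdot x+\tfrac12\,x\cdot Q(t)x+\varphi(x,t),\qquad \varphi(\cdot,t)\in\mathcal A. \label{class}
\end{equation}
Here $g$ and the symmetric matrix $Q$ are continuous in $t$, and so is the measure $\nu_t$ of $\varphi$ in each of the above norms. The strength of the tidal forces is measured by
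\begin{equation}
\lambda^2=\sup_{0\le t\le T}\left(\|Q(t)\|+\int|k|^2|\nu_t|(dk)\right).
\end{equation}
The class contains the Newtonian field of every smooth, rapidly decreasing mass density $\varrho$. Such a source contributes $4\pi G(2\pi)^{-3}\int d^3k\,|\hat\varrho(k)|$ to $\lambda^2$, which for a Gaussian profile is $4\pi G$ times the central density. A homogeneous field has $\lambda=0$.

All spatial derivatives of $\Phi$ of order two or higher are bounded. For such potentials the propagator exists and acts continuously on Schwartz space \cite{Fuj}. On that space the Heisenberg operators satisfy
\begin{align}
v(t)&=v-\int_0^t ds\,\nabla\Phi(x(s),s), \label{heisv}\\
x(t)&=x+tv-\int_0^t ds\,(t-s)\,\nabla\Phi(x(s),s). \label{heis}
\end{align}
These equations have the same form for both particles.

\subsection{Preparation of the second particle}

A procedure that prepares particle 2 from particle 1 is a quantum channel. It can be written as $\Lambda(\rho)=\mathrm{Tr}_{\mathcal K}J\rho J^\dagger$, where $J:L^2\to L^2\otimes\mathcal K$ is an isometry and $\mathcal K$ is an auxiliary Hilbert space. For an observable $a$ with realizations $a_1$ and $a_2$, the latter acting trivially on $\mathcal K$, we write
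\begin{equation}
D_aJ=a_2J-Ja_1 .
\end{equation}
The errors in position and velocity are the operator norms
\begin{equation}
e(t)=\sup_{|n|=1}\|D_{n\cdot x(t)}J\|,\qquad e_v(t)=\sup_{|n|=1}\|D_{n\cdot v(t)}J\| .
\end{equation}
Thus $e(t)$ is the rms error in the position at time $t$, maximized over directions and over all initial states.

For unbounded $a$, we interpret $D_aJ$ as a sesquilinear form on Schwartz functions. These are a core for each self-adjoint $a$ that we use. Hence, if the form is bounded, $J$ maps the domain of $a_1$ into that of $a_2$. Differentiating $e^{isa_2}Je^{i(1-s)a_1}$ with respect to $s$ then gives
\begin{equation}
D_{e^{ia}}J=i\int_0^1 ds\,e^{isa_2}(D_aJ)\,e^{i(1-s)a_1},\qquad \|D_{e^{ia}}J\|\le\|D_aJ\|. \label{duh}
\end{equation}

We now choose the preparation. Let $r=m_2/m_1$ and $\mathcal K=L^2(\mathbb R^3)$. For $\chi\in L^2(\mathbb R^3)$, define
\begin{equation}
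(J_\chi\psi)(x,y)=\psi(rx+y)\,\chi\big((1-r)x-y\big). \label{J}
\end{equation}
The variables $x'=rx+y$ and $\xi=(1-r)x-y$ are related to $(x,y)$ with unit Jacobian, so $\|J_\chi\psi\|=\|\chi\|\,\|\psi\|$. Since $x=x'+\xi$ and $\epsilon_2\nabla_x=\epsilon_1\nabla_{x'}+(\epsilon_2-\epsilon_1)\nabla_\xi$, we have
\begin{equation}
D_xJ_\chi=J_{\xi\chi},\qquad D_vJ_\chi=J_{\eta\chi},\qquad \eta=-i(\epsilon_2-\epsilon_1)\nabla_\xi. \label{noise}
\end{equation}

Along each axis, the operators $\xi+\frac12T\eta$ and $\eta$ have a commutator of modulus $\delta$. We take $\chi$ to be the normalized Gaussian in which they are uncorrelated, with zero means and variances $\delta T/4$ and $\delta/T$. Then $J=J_\chi$ is an isometry, and for $0\le t\le T$ and $|n|=1$,
\begin{equation}
\|D_{n\cdot(x+tv)}J\|^2=\frac{\delta T}4+\frac\delta T\Big(t-\frac T2\Big)^2\le\ell^2,\qquad \|D_{n\cdot v}J\|^2=\frac\delta T. \label{free}
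\end{equation}

For $m_2<m_1$ this preparation has a mechanical meaning. With $y=(1-r)y'$, Eq. (\ref{J}) describes a body made of two pieces, of masses $m_2$ and $m_1-m_2$, at $x$ and $y'$. Its center of mass is in the state $\psi$, and its relative coordinate is in a Gaussian state. The channel keeps the first piece and discards the second. In the language of quantum optics, it is a quantum-limited attenuator for $m_2<m_1$ and an amplifier for $m_2>m_1$.

\subsection{Propagation of the error}

We first check that $e(t)$ is finite. Let $\psi$ be a normalized Schwartz function. Then $J\psi$ is also a Schwartz function, and $f(t)=\sup_n\|(D_{n\cdot x(t)}J)\psi\|$ is continuous. Eqs. (\ref{heis}) and (\ref{free}) give
\begin{equation}
f(t)\le\ell+\int_0^t ds\,(t-s)\left[\lambda^2f(s)+2\sup|\nabla\varphi|\right].
\end{equation}
By Gronwall's inequality, $f$ has a bound on $[0,T]$ that is independent of $\psi$. Hence $e$ is bounded on $[0,T]$.

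Next, we write the force as
\begin{equation}
n\cdot\nabla\Phi=n\cdot g+(Qn)\cdot x+i\int (n\cdot k)\,e^{ik\cdot x}\,\nu_s(dk).
\end{equation}
The first term is a number, and it drops out of $D$. The second contributes at most $\|Q\|e(s)$. By Eq. (\ref{duh}), $\|D_{\exp[ik\cdot x(s)]}J\|\le|k|e(s)$. Therefore
\begin{equation}
\|D_{n\cdot\nabla\Phi(x(s),s)}J\|\le\lambda^2e(s). \label{force}
\end{equation}
This is the central estimate. It holds for any isometry with finite $e(s)$, and neither mass appears in it.

Eqs. (\ref{heis}), (\ref{free}) and (\ref{force}) yield
\begin{equation}
e(t)\le\ell+\lambda^2\int_0^t ds\,(t-s)\,e(s).
\end{equation}
Iterating this inequality, and then using Eq. (\ref{heisv}), we obtain for $0\le t\le T$
\begin{equation}
e(t)\le\ell\cosh\lambda t,\qquad e_v(t)\le\sqrt{\delta/T}+\lambda\ell\sinh\lambda t. \label{upper}
\end{equation}

\subsection{The least possible error}

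Now let $J$ be any isometry, which may be adapted to the field, and suppose that $E=\sup_{0\le t\le T}e(t)$ is finite. Along a fixed axis put $a=x$ and $a'=x+Tv$, so that $[a,a']=i\epsilon T$. Let $A=D_aJ$ and $A'=D_{a'}J$. Eqs. (\ref{heis}) and (\ref{force}) imply
\begin{equation}
\|A\|\le E,\qquad \|A'\|\le E\,(1+\lambda^2T^2/2). \label{AA}
\end{equation}

For a normalized Schwartz function $\psi$, the commutation relation of particle 2 reads $2\,\mathrm{Im}\langle a_2J\psi,a_2'J\psi\rangle=\epsilon_2T$. We substitute $a_2J=Ja_1+A$ and $a_2'J=Ja_1'+A'$, and find
\begin{equation}
(\epsilon_2-\epsilon_1)T=2\,\mathrm{Im}\left[\langle A\psi,A'\psi\rangle+\langle a_1\psi,b'\psi\rangle+\langle b\psi,a_1'\psi\rangle\right], \label{ccr}
\end{equation}
where $b=J^\dagger A$ and $b'=J^\dagger A'$ are bounded and self-adjoint.

The last two terms disappear in states that are spread widely in phase space. To see this, let $c$ be an oscillator lowering operator for the chosen axis, with number states $|j\rangle$. Average Eq. (\ref{ccr}) over the ensemble $\rho_\mu=(1-\mu)\sum_j\mu^j|j\rangle\langle j|$, keeping a fixed Gaussian in the other two directions. The two terms are then bounded in modulus by $\|[\rho_\mu,a_1]\|_1\|b'\|$ and $\|[\rho_\mu,a_1']\|_1\|b\|$, where $\|\cdot\|_1$ is the trace norm. Both $a_1$ and $a_1'$ are linear combinations of $c$ and $c^\dagger$, and Jensen's inequality gives
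\begin{equation}
\|[\rho_\mu,c]\|_1=(1-\mu)^2\sum_{j\ge1}\mu^{j-1}\sqrt j\le\sqrt{1-\mu}.
\end{equation}
Letting $\mu\to1$, we conclude that $\delta T\le2\|A\|\|A'\|$. By Eq. (\ref{AA}),
\begin{equation}
E\ge\frac{\ell}{\sqrt{1+\lambda^2T^2/2}}. \label{lower}
\end{equation}

Some exponential growth in Eq. (\ref{upper}) is unavoidable. For the potential $-\frac12\lambda^2x^2$ along one axis, $x(T)=x\cosh\lambda T+\lambda^{-1}v\sinh\lambda T$. The same argument with $a'=x(T)$ gives $E^2\ge\delta\sinh(\lambda T)/2\lambda$.

\subsection{Position measurements}

We translate the errors into statements about measurement outcomes. Particle 1 starts in an arbitrary state $\rho$ and particle 2 in $\Lambda(\rho)$. Operator norms are unchanged by adding a spectator system, so we may purify $\rho$. For the same reason, entanglement with other systems is allowed.

By the triangle inequality, the means and the standard deviations of position along any axis differ by at most $e(t)$. Let $\widehat W(k,l;t)=\langle e^{i[k\cdot x(t)+l\cdot v(t)]}\rangle$ be the Fourier transform of the velocity Wigner function. Eq. (\ref{duh}) gives
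\begin{equation}
|\widehat W_2(k,l;t)-\widehat W_1(k,l;t)|\le|k|\,e(t)+|l|\,e_v(t). \label{char}
\end{equation}
For $l=0$, this bounds the difference between the two interference patterns at wave vector $k$.

We can also follow the particles along their way. Suppose that position is measured at times $0\le t_1\le\dots\le t_N\le T$. The $j$-th detector has a Gaussian pointer, with position variance $\Delta_j^2$ along each axis. It acts by the unitary $S_j=\exp[-ix(t_j)\cdot\kappa_j]$, where $\kappa_j$ is the wave vector of the pointer and $\langle|\kappa_j|^2\rangle=3/4\Delta_j^2$.

We apply Eq. (\ref{duh}) at each value of $\kappa_j$. On states in which the $j$-th pointer is still unused, $D_{S_j}J$ then has norm at most $\sqrt3\,e(t_j)/2\Delta_j$. Moving $J$ through the product $S_N\cdots S_1$, one factor at a time, adds up these errors. Once it has passed all factors, $J$ does not affect the state of the pointers. Hence, for every event $\mathcal E$ defined by the $N$ readings,
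\begin{equation}
|\mathrm{Prob}_2(\mathcal E)-\mathrm{Prob}_1(\mathcal E)|\le\frac{\sqrt3}2\sum_{j=1}^N\frac{e(t_j)}{\Delta_j}. \label{seq}
\end{equation}
This includes the back-action of the measurements.

\subsection{Formulation of the equivalence principle}

Eqs. (\ref{upper}) and (\ref{lower}) establish our main result.

\medskip\noindent
{\bf Equivalence principle for quantum systems, Version C:} For any masses $m_1,m_2$ and any duration $T$, the preparation (\ref{J}) transfers every state of the first particle to the second so that, in every field of the class (\ref{class}), their positions agree at all times $t\le T$ up to the rms error $\ell\cosh\lambda t$. In each such field, the least error $E_*$ that any preparation can maintain during the time $T$ satisfies
\begin{equation}
\frac{\ell}{\sqrt{1+\lambda^2T^2/2}}\le E_*\le\ell\cosh\lambda T,\qquad \ell=\sqrt{\frac{\hbar T}2\left|\frac1{m_1}-\frac1{m_2}\right|}. \label{main}
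\end{equation}
\medskip

In a homogeneous field, $E_*=\ell$ exactly. For the gravity gradient at the Earth's surface, $\lambda^2\simeq3\times10^{-6}\,\mathrm s^{-2}$, so the two sides of Eq. (\ref{main}) agree to a few parts per million when $T=1$ s. For $^{85}$Rb and $^{87}$Rb one then has $\ell\simeq2.9\,\mu$m.

Version C is compatible with the conclusion of Ref. \cite{SP}. Tidal forces may well make the evolution of a given wave function more sensitive to the mass. But whatever that state does, a suitably prepared particle of another mass does too, to the stated accuracy. As in the classical EP, the preparation requires no knowledge of the field.

\subsection{Alternative formulation of the equivalence principle}

Suppose now that two states $\rho_1$ and $\rho_2$ do have the same velocity Wigner function. By Eq. (\ref{noise}), $\Lambda$ convolves $\bar W$ with the Wigner function $p(\xi,\eta)$ of $\chi$, which is a Gaussian probability density.

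Let $\Lambda'$ be the channel on particle 2 that displaces position and velocity by a random vector $(\xi,\eta)$ with density $p$. It performs the same convolution, so $\Lambda(\rho_1)=\Lambda'(\rho_2)$. An isometry for $\Lambda'$ is
\begin{equation}
(J'\psi)(\xi,\eta)=\sqrt{p(\xi,\eta)}\;\mathcal T_{\xi,\eta}\,\psi ,
\end{equation}
where $\mathcal T_{\xi,\eta}$ is the displacement operator. It satisfies $D_xJ'=\xi J'$ and $D_vJ'=\eta J'$, so it obeys Eq. (\ref{free}). The derivations of Secs. 2.3 and 2.5 apply to $J'$, with mass $m_2$ on both sides. Comparing each of $\rho_1$ and $\rho_2$ with their common image gives the following.

\medskip\noindent
{\bf Version B in an inhomogeneous field:} Two particles with the same initial velocity Wigner function satisfy Eqs. (\ref{char}) and (\ref{seq}) in every field of the class (\ref{class}), with $e(t)$ and $e_v(t)$ replaced by twice the bounds (\ref{upper}).
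\medskip

\subsection{Preparations that depend on the state}

The lower bound (\ref{lower}) refers to channels and to rms errors. One might hope to do better by choosing the second state with full knowledge of the first, and by asking only that the position distributions agree. The scale $\ell$ persists even then.

\medskip\noindent
{\bf Limit to imitation:} In a homogeneous field, particle 1 has a state with the following property. For every state of particle 2, there are a time $t\in\{0,T/2,T\}$ and a wave vector with $|k|\le5/\ell$ for which the values of $\langle e^{ik\cdot x(t)}\rangle$ differ by at least $1/50$.
\medskip

The field multiplies both expectation values by the same phase, so we set it to zero and work along one axis. Define $Y=e^{ikx(0)}$, $Y'=e^{ikx(T)}$ and $Z=e^{2ikx(T/2)}$. With $\theta=k^2\epsilon T$,
\begin{equation}
YY'=e^{-i\theta}\,Y'Y,\qquad Z=e^{i\theta/2}\,YY'. \label{weyl}
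\end{equation}

First, let $\delta\le\frac32\epsilon_1$. Take the least positive integer $j$ with $j\delta/\epsilon_1\ge\frac12$. Then $j\delta/\epsilon_1\le\frac32$. Choose $k$ so that $\theta_1=2\pi j$. It follows that
\begin{equation}
\tfrac12|\theta_2-\theta_1|\in\left[\tfrac\pi2,\tfrac{3\pi}2\right],\qquad 2k\le2\sqrt{3\pi/\delta T}<5/\ell. \label{mismatch}
\end{equation}
For particle 1, $Y$ and $Y'$ commute. Phase-space translations multiply them by independent, arbitrary phases, so their joint spectrum contains the point $(1,1)$. Thus there is a state, an approximate grid state, in which $Y$, $Y'$ and $(-1)^jZ$ all have expectation values with real part above $0.99$.

Suppose that a state of particle 2, with purification $\Psi$, matched these three values to within $1/50$. Each of the three unitaries would then move $\Psi$ by less than $\sqrt{0.06}<\frac14$ in norm. By Eq. (\ref{weyl}), $|e^{i\theta_2/2}-(-1)^j|<\frac34$. But Eq. (\ref{mismatch}) makes this quantity at least $\sqrt2$, a contradiction.

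Second, let $\delta>\frac32\epsilon_1$, so that $\epsilon_2>\frac52\epsilon_1$ and $\delta<\epsilon_2$. Choose $k$ so that $\theta_2=\pi$, which gives $k<5/\ell$. Give particle 1 the centered Gaussian state in which $x(0)$ and $x(T)$ both have variance $\epsilon_1T/2$. Then
\begin{equation}
\langle Y\rangle_1=\langle Y'\rangle_1=e^{-\pi\epsilon_1/4\epsilon_2}>e^{-\pi/10}>0.73.
\end{equation}
For particle 2, the Hermitian parts of $Y$ and $Y'$ are anticommuting contractions, so their sum has norm at most $\sqrt2$. One of them therefore has expectation value at most $1/\sqrt2<0.71$. This completes the proof.

A detector of resolution $\Delta$ multiplies $\langle e^{ik\cdot x}\rangle$ by $e^{-k^2\Delta^2/2}$. For $\Delta\le\ell/5$, some event then has probabilities that differ by more than $1/200$. Together with Eq. (\ref{seq}), this identifies $\ell$ as the resolution at which the two masses become distinguishable.

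\section{A free-falling composite particle}

\subsection{The Hamiltonian}

We use the description of Refs. \cite{AH,ZB}. The internal levels $|n\rangle$ have masses $m_n$, the field does not induce transitions between them, and
\begin{equation}
H=\sum_n\left[m_nc^2+\frac{p^2}{2m_n}+m_n\Phi(x,t)\right]\otimes|n\rangle\langle n|.
\end{equation}
The rest energies cancel from the Heisenberg operator of position. Hence $x(t)=\sum_nx_n(t)\otimes|n\rangle\langle n|$, where $x_n(t)$ solves Eq. (\ref{heis}) for mass $m_n$. We assume that there are a lowest and a highest level, and we put
\begin{equation}
w=\hbar\,(m_{\min}^{-1}-m_{\max}^{-1}).
\end{equation}

\subsection{Validity of the equivalence principle for composite particles}

Choose a structureless particle whose value of $\hbar/m$ is the midpoint of the interval $[\hbar/m_{\max},\hbar/m_{\min}]$. Each level then has $\delta\le w/2$. Let $J_n$ be the isometry (\ref{J}) from mass $m_n$ to mass $m$. If these masses are equal, let $J_n$ append a fixed auxiliary vector. Define
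\begin{equation}
J\sum_n\psi_n\otimes|n\rangle=\sum_nJ_n\psi_n\otimes|n\rangle ,
\end{equation}
where on the right $|n\rangle$ is counted as part of the auxiliary system. The error operators are block diagonal in $n$, so their norms are the suprema of the norms of the blocks. Eq. (\ref{upper}) applies to each block.

Conversely, for any choice of $m$, one of the two extreme levels has $\delta\ge w/2$. Any preparation, restricted to that level, obeys Eq. (\ref{lower}). Thus, the least error with which a structureless particle imitates all states of the composite one satisfies
\begin{equation}
\frac{\sqrt{wT}}{2\sqrt{1+\lambda^2T^2/2}}\le E_*\le\frac{\sqrt{wT}}2\cosh\lambda T. \label{comp}
\end{equation}
The results of Sec. 2.5 carry over. The initial state may entangle the internal and translational degrees of freedom in any way.

If the internal energies span an interval $\hbar\omega$, then $w\le\omega(\hbar/m_{\min}c)^2$, and
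\begin{equation}
E_*\le\frac{\hbar}{2m_{\min}c}\sqrt{\omega T}\,\cosh\lambda T. \label{clock}
\end{equation}
For the optical clock transition of $^{87}$Sr and $T=1$ s, this is $6\times10^{-11}$ m. The scale $\sqrt{\hbar T/2m}$ that enters a comparison through classical mechanics is $2\times10^{-5}$ m.

The dephasing studied in Refs. \cite{Pik,AH} originates in the same mass differences. By Eq. (\ref{char}), its effect on fringes much wider than the length (\ref{clock}) is reproduced by a structureless particle in a suitable mixed state.

\section{A free-falling relativistic particle}

\subsection{The Hamiltonian}

We set $c=1$ and consider a smooth static metric on $\mathbb R\times\mathbb R^3$,
\begin{equation}
ds^2=-N^2(x)\,dt^2+h_{ij}(x)\,dx^idx^j,\qquad N>0. \label{metric}
\end{equation}
We assume asymptotic flatness in the following form: for some $\sigma>0$, all derivatives $\partial^\alpha$ of $N-1$ and $h_{ij}-\delta_{ij}$, including those of order zero, are $O(|x|^{-\sigma-|\alpha|})$. This includes smooth static stars of any compactness. We write $N_0=\inf N>0$.

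The parameter $\epsilon=\hbar/m$ is now the reduced Compton wavelength. We fix a unit of length and assume $\epsilon_1,\epsilon_2\le1$. Put $G^{ij}=N^2h^{ij}$ and $\gamma=\sqrt h/N$. The minimally coupled Klein--Gordon equation is
\begin{equation}
-\epsilon^2\partial_t^2\phi=-\epsilon^2\gamma^{-1}\partial_i(\gamma G^{ij}\partial_j\phi)+N^2\phi .
\end{equation}
The operator on the right is bounded below by $N_0^2$ on $L^2(\gamma\,d^3x)$. Conjugation by $\gamma^{1/2}$ turns it into the operator
\begin{equation}
P=u_iG^{ij}u_j+M,\qquad M=N^2+\epsilon^2\gamma^{-1/2}\partial_i(G^{ij}\partial_j\gamma^{1/2}) \label{P}
\end{equation}
on $L^2(d^3x)$. Here $u_i=-i\epsilon\partial_i$ represents the covariant spatial components of the four-velocity.

In the standard quantization on a static spacetime \cite{Kay}, the one-particle space is identified with $L^2(d^3x)$ and the Hamiltonian is $m\sqrt P$. The evolution operator is $U(t)=e^{-it\sqrt P/\epsilon}$. Multiplication by $x$ is the Newton--Wigner position \cite{NW}.

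We prepare particle 2 with the isometry (\ref{J}), taking $T=1$ and reading $u$ for $v$. This preparation does not involve the metric. We assume that particle 1 has energy at most $\Gamma m_1$, for a fixed $\Gamma\ge N_0$. Below, $C$ denotes constants that depend only on the metric and on $\Gamma$.

\subsection{Derivation}

Let $z$ run over the six operators $x^j,u_j$. For a contraction $X:L^2\to L^2\otimes\mathcal K$, define
\begin{equation}
|X|=\delta+\sum_z\|D_zX\|.
\end{equation}
Eq. (\ref{free}) gives $|J|\le C\sqrt\delta$. Call a family of operators $B_\epsilon$ \emph{regular} if it is uniformly bounded for $0<\epsilon\le1$ and
\begin{equation}
\|D_BX\|\le C_B\,|X| \label{reg}
\end{equation}
for all $\epsilon_1,\epsilon_2$ and all contractions $X$ with $|X|<\infty$. Let $R=P^{-1}$. We prove in the Appendix that, for each smooth compactly supported function $F$, the families $F(R)$ and $(i/\epsilon)[F(R),z]$ are regular. This takes the place of Eq. (\ref{force}).

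Choose a real $F$ with $F(y)=y^{-1/2}$ on $[(\Gamma+1)^{-2},N_0^{-2}]$, and put $\tilde U(t)=e^{-itF(R)/\epsilon}$. This truncated evolution coincides with $U(t)$ on the spectral subspace $\sqrt P\le\Gamma+1$. Its Heisenberg equations are
\begin{equation}
\tilde U(t)^\dagger z\,\tilde U(t)=z+\int_0^t ds\,\tilde U(s)^\dagger\,\dot z\,\tilde U(s),\qquad \dot z=\frac i\epsilon[F(R),z].
\end{equation}
For the isometries $J_t=\tilde U_2(t)J\tilde U_1(t)^\dagger$, they imply
\begin{equation}
\|D_zJ_t\|\le\|D_zJ\|+\int_0^t ds\,\|D_{\dot z}J_s\|.
\end{equation}
Since $\dot z$ is bounded, $|J_t|$ is finite and locally bounded in $t$. Since $\dot z$ is regular, $|J_t|\le|J|+C\int_0^t ds\,|J_s|$. Gronwall's inequality gives
\begin{equation}
|J_t|\le C\sqrt\delta\,e^{Ct}. \label{relgron}
\end{equation}

Let $\psi$ be a normalized state of particle 1 with $\sqrt{P_1}\le\Gamma$, so that $\tilde U_1(t)\psi=U_1(t)\psi$. Note that $\tilde U_2(t)J\psi=J_tU_1(t)\psi$. By Eq. (\ref{duh}), the expectation values of $e^{i(k\cdot x+l\cdot u)}$ in $\tilde U_2(t)J\psi$ and in $U_1(t)\psi$ differ by at most $(|k|+|l|)\,|J_t|$.

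It remains to remove the truncation for particle 2. Take a smooth, compactly supported $\vartheta$ that equals one on $[\Gamma^{-2},N_0^{-2}]$ and vanishes below $(\Gamma+1)^{-2}$. Then $\vartheta(R_1)\psi=\psi$, and regularity gives
\begin{equation}
\|J\psi-\vartheta(R_2)J\psi\|=\|(D_{\vartheta(R)}J)\psi\|\le C\sqrt\delta .
\end{equation}
The true and truncated evolutions agree on $\vartheta(R_2)J\psi$. Hence $\|[U_2(t)-\tilde U_2(t)]J\psi\|\le2C\sqrt\delta$ for all $t$, and the expectation value of a unitary operator changes by at most $4C\sqrt\delta$. Mixed states follow by linearity. We have proved the following.

\medskip\noindent
{\bf Version C in a static spacetime:} Let particle 1 be in any state $\rho$ with energy at most $\Gamma m_1$, and let particle 2 be in the state $\Lambda(\rho)$. Then, for all $t\ge0$ and all $k,l$,
\begin{equation}
\left|\langle e^{i(k\cdot x+l\cdot u)}\rangle_{2,t}-\langle e^{i(k\cdot x+l\cdot u)}\rangle_{1,t}\right|\le C\left[1+(|k|+|l|)e^{Ct}\right]\sqrt{\left|\frac\hbar{m_1}-\frac\hbar{m_2}\right|}. \label{rel}
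\end{equation}
The constant $C$ is independent of the masses and of the state.
\medskip

\subsection{Remarks}

Integrating Eq. (\ref{rel}) over $k$ at $l=0$ gives a bound of order $e^{Ct}\sqrt\delta$ for every smooth, compactly supported function of position. We have made no weak-field, slow-motion or WKB approximation. The state may be a superposition of branches that pass on opposite sides of a star.

The power of $\delta$ cannot be raised. Take Minkowski space, $\Gamma>1$, $t=0$ and $\epsilon_2=3\epsilon_1\to0$. Give particle 1 a Gaussian at rest with variances $\epsilon_1/2$ in $x$ and $u$. Projecting it onto the allowed energies changes it by $o(1)$. For $k^2=\pi/\epsilon_2$, the expectation values of $e^{ikx}$ and $e^{iku}$ along one axis tend to $e^{-\pi/12}>0.76$. For particle 2 these unitaries anticommute, so one of the real parts is below $0.71$, as in Sec. 2.8. Thus a discrepancy of order one occurs at $k\sim\delta^{-1/2}$, whatever the preparation.

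\section{Conclusions}

We have obtained three results.

First, the universality of free fall holds for all quantum states in smooth inhomogeneous fields, up to the length $\ell=(\hbar T|m_1^{-1}-m_2^{-1}|/2)^{1/2}$ and a tidal factor. One Gaussian preparation achieves this in all such fields. Its rms error is optimal up to a factor $1+O(\lambda^2T^2)$. In a homogeneous field, the scale $\ell$ cannot be improved even by a preparation tailored to the state.

Second, a composite particle is imitated by a structureless one, with the optimal error given by Eq. (\ref{comp}).

Third, the square-root law holds for relativistic scalar particles in static curved spacetimes. This gives a relativistic form of the comparison made in Version B of Ref. \cite{AH}.

These results have limits. The class (\ref{class}) excludes point sources. Our statistical bounds concern Fourier components and detectors of finite resolution, and we do not claim bounds in the Wasserstein metrics of Ref. \cite{CH}. The relativistic result requires bounded energy per unit mass, its constant is not explicit, and it does not cover horizons or time-dependent metrics.

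\appendix

\section{Regular families of operators}

We show that $F(R)$ and $(i/\epsilon)[F(R),z]$ satisfy Eq. (\ref{reg}). Sums and products of regular families are regular, because
\begin{equation}
D_{BB'}X=B_2\,D_{B'}X+(D_BX)\,B_1'. \label{leib}
\end{equation}
The family $B_\epsilon=\epsilon$ is regular, since $\|D_\epsilon X\|\le\delta$. By Eq. (\ref{duh}), so is $f(x)$ for every $f\in\mathcal A$.

\emph{The coefficients of $P$.} Suppose that $f$ is smooth and $\partial^\alpha f=O(|x|^{-\sigma-|\alpha|})$ for all $\alpha$. A dyadic partition of unity gives $f(x)=\sum_{j\ge0}2^{-j\sigma}f_j(2^{-j}x)$, where the $f_j$ are supported in a fixed ball and are bounded in each $C^n$ norm uniformly in $j$. Hence
\begin{equation}
\int d^3k\,|k|^n|\hat f|\le\sum_j2^{-j(\sigma+n)}\int d^3k\,|k|^n|\hat f_j|<\infty ,
\end{equation}
and $f\in\mathcal A$. Constants also belong to $\mathcal A$. It follows that $G^{ij}$, $M$ and their derivatives are regular.

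\emph{The resolvent.} The matrix $G^{ij}$ is uniformly positive, $M$ is uniformly bounded, and $P\ge N_0^2$. Therefore $\sum_j\|u_j\psi\|^2\le C\langle\psi,P\psi\rangle$. This shows that $R$, $u_jR$, $Ru_j$ and $u_iRu_j$ are bounded uniformly in $\epsilon$.

If $|X|<\infty$, then $X$ maps the Sobolev space $H^1$ into $H^1\otimes\mathcal K$. We may therefore apply Eq. (\ref{leib}) to the quadratic form of $P$. Together with $D_RX=-R_2(D_PX)R_1$, this gives
\begin{equation}
D_RX=-R_2\Big[u_iG^{ij}(D_{u_j}X)+u_i(D_{G^{ij}}X)u_j+(D_{u_i}X)G^{ij}u_j+D_MX\Big]R_1 .
\end{equation}
A factor $u$ to the left of $D$ refers to particle 2, and one to the right refers to particle 1. Each term contains an operator of norm at most $C|X|$, with at most one $u$ on either side. Consequently,
\begin{equation}
\|D_RX\|+\|u_k\,D_RX\|+\|(D_RX)\,u_k\|\le C|X|.
\end{equation}
By Eq. (\ref{leib}), the families $R$, $u_kR$ and $Ru_k$ are regular.

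\emph{Commutators.} Put $R_z=(i/\epsilon)[R,z]=-(i/\epsilon)R[P,z]R$. From Eq. (\ref{P}),
\begin{align}
R_{x^k}&=-(Ru_i)\,G^{ik}R-R\,G^{kj}(u_jR),\\
R_{u_k}&=(Ru_i)(\partial_kG^{ij})(u_jR)+R\,(\partial_kM)\,R .
\end{align}
These identities hold on the domain of $z$, which $R$ preserves, because the conjugates of $R$ by $e^{isz}$ are norm differentiable in $s$. Both expressions are sums of products of regular families, so $R_z$ is regular.

\emph{Functions of the resolvent.} Write $F(y)=\int ds\,\tilde F(s)e^{isy}$, where $\tilde F$ decreases rapidly. Eq. (\ref{duh}) gives $\|D_{\exp(isR)}X\|\le C|s|\,|X|$, so $F(R)$ is regular. Finally,
\begin{equation}
\frac i\epsilon[F(R),z]=i\int ds\,s\,\tilde F(s)\int_0^1d\tau\;e^{is\tau R}\,R_z\,e^{is(1-\tau)R}.
\end{equation}
By Eq. (\ref{leib}), the operator under the $\tau$ integral is regular with constant $C(1+|s|)$. Since $\int ds\,|s|(1+|s|)|\tilde F(s)|$ is finite, the commutator is regular.

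\end{document}
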